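\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{C^{1/2}}

\title{Energy-Conserving Continuous Galerkin Schemes for\\ Constrained and Stiff Mechanical Systems\\ Converge Uniformly in the Stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
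\maketitle

\begin{abstract}
We analyze energy-conserving continuous Galerkin schemes of arbitrary degree~$r$ for mechanical systems with nonlinear constraints. Each constraint may be rigid, which leads to a differential-algebraic equation of index~3, or elastic with any stiffness. The schemes have no numerical damping, so the classical theory for such problems does not apply. We prove error bounds on arbitrary meshes in which neither the constants nor the step size restriction depend on the stiffness. Along smooth motions, the positions converge with order~$r+1$ in the maximum norm, and positions, velocities, and multipliers all converge with order~$2r$ in a dual norm. For small compliance~$\eps^2$ and step size~$\Delta$, the position error at the mesh points is $\cO(\Delta^{2r}+\eps\Delta^r)$. We also determine the behavior of the schemes for oscillatory solutions.
\end{abstract}

\noindent\textbf{Keywords.} continuous Galerkin, energy--momentum schemes, index-3 DAE, stiff mechanical systems, uniform convergence

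\noindent\textbf{AMS subject classifications.} 65L80, 65L60, 65L04, 65P10

%=====================================================================
\section{Introduction}

We study Galerkin time stepping for mechanical systems
\begin{subequations}\label{eq:sys}
\begin{align}
\ddot q &= f(q,t)-G(q)^\top\lambda, \label{eq:sys:a}\\
C\lambda &= g(q), \label{eq:sys:b}
\end{align}
\end{subequations}
where $q(t)\in\R^n$, $\lambda(t)\in\R^m$, $G=g_q$, and $C$ is a symmetric positive semidefinite \emph{compliance matrix}. A constant mass matrix~$M$ is covered by the substitution $q\mapsto M^{1/2}q$. For $C=0$, system~\eqref{eq:sys} is the differential-algebraic equation (DAE) of index~3 that describes motion under holonomic constraints. For $C=\eps^2\,\id$, it is an ordinary differential equation (ODE) with the strong potential $|g(q)|^2/(2\eps^2)$ and with frequencies of size~$1/\eps$. General matrices~$C$ occur in flexible multibody systems, where rigid joints are combined with elastic elements of very different stiffness. We write $\eps=|C|^{1/2}$ in all cases. The aim is to use step sizes~$\Delta$ that are dictated by the slow motion and not by~$C$.

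Altmann and Herzog~\cite{AH} developed continuous Galerkin (cG) schemes of degree~$r$ for semi-explicit DAEs. Their guiding principle, variational consistency, is that the discretization of the constraint determines that of the constraint force. They proved order~$r+1$ for index~2 and linear constraints. For the pendulum they observed order~$r$ numerically, and they left the analysis of nonlinear constraints and of index~3 open.

The classical convergence results for Runge--Kutta methods at index~3 rely on damping at infinity, see~\cite{HLR,Jay,HW}. The same is true of Lubich's analysis of stiff mechanical systems~\cite{Lubich}. This excludes cG schemes, whose stability functions have modulus one on the imaginary axis. The difficulty is real: Ascher and Reich~\cite{AR} showed that the midpoint rule and Gauss collocation in general need $\Delta^2/\eps$ to be small.

In computational mechanics, the standard undamped alternative is the family of energy--momentum schemes. It goes back to Simo and Tarnow~\cite{ST} for elastic systems and to Gonzalez~\cite{Gonzalez} for rigid constraints. Galerkin versions of higher degree are due to Betsch, Steinmann, and Gro\ss~\cite{BS,GBS}, see also~\cite{EHS}. Related line integral methods have order two for general constraints~\cite{BGIW} and arbitrary order for quadratic ones~\cite{ABFI}. In the rigid case with Gauss quadrature, these schemes are close to Gauss methods for the index-2 formulation, whose order can be improved by a projection of the output~\cite{CCM1,CCM2}. The robustness of energy--momentum schemes for stiff problems is supported by conservation laws, stability studies such as~\cite{GS}, and much numerical experience. However, we are not aware of an error bound for them that is uniform in the stiffness, even for $r=1$.

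The present paper proves such bounds for every degree, for general nonlinear~$g$, and for all~$C$ with $|C|\le1$. The scheme is variationally consistent in the sense of~\cite{AH}, but it tests the constraint with moments, as in~\cite{BS,GBS,EHS}, and not with point evaluations. What is new is its analysis. For a smooth motion and exact initial data, we show
\begin{alignat*}{2}
&\text{positions, maximum norm:} &\qquad& \cO(\Delta^{r+1}),\\
&\text{velocities, maximum norm:} && \cO(\Delta^{r}),\\
&\text{positions, velocities, and multipliers, dual norm:} && \cO(\Delta^{2r}),\\
&\text{positions at the mesh points, for small $\eps$:} && \cO(\Delta^{2r}+\eps\Delta^r).
\end{alignat*}
The constants and the admissible step sizes are independent of~$C$. No relation between $\Delta$ and~$\eps$, no non-resonance condition, and no bound on the ratio of step sizes is needed. In particular, the index-3 problem is solved with the order~$2r$ known from ODEs~\cite{EF}.

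The main obstacle is that the energy controls the multiplier only through~$\Ch\lambda$, whereas the curvature of the constraint couples the full multiplier error to the position error. We remove this coupling by adding a cross term to the energy of the error. The resulting estimate is used twice, first for the error and then for its time integral. Order~$2r$ follows by duality, with adjoint solutions whose derivatives are bounded independently of~$C$.

The schemes and their solvability are the subject of Section~\ref{sec:schemes}. Section~\ref{sec:error} contains the error analysis for smooth motions, and Section~\ref{sec:osc} treats oscillatory solutions.

%=====================================================================
\section{Construction of the Continuous Galerkin Schemes}\label{sec:schemes}

The following assumption is in force throughout.

\begin{assumption}\label{ass:data}
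The functions $f\colon\R^n\times[0,T]\to\R^n$ and $g\colon\R^n\to\R^m$ are smooth, and $f$, $G$, and each of their derivatives are bounded. There are an open set $\Omega\subset\R^n$ and $\gamma>0$ with $GG^\top\ge\gamma\,\id$ on~$\Omega$. The matrix~$C$ is symmetric positive semidefinite with $\eps=|C|^{1/2}\le1$.
\end{assumption}

Boundedness is no restriction for solutions that stay in a bounded set, since $f$ and~$g$ may be modified outside of it. On~$\Omega$ we define the right inverse of~$G$ and the orthogonal projection onto $\ker G$,
\[
G^+=G^\top(GG^\top)^{-1},\qquad \Theta=\id-G^+G .
\]
We usually omit the argument~$t$ of~$f$. The notations $a\lesssim b$ and $a=\cO(b)$ mean $|a|\le c\,b$. The constant~$c$ may depend on $n$, $m$, $r$, $T$, $\gamma$, the quadrature rule, the bounds on $f$ and~$G$, and, in Section~\ref{sec:error}, on the numbers $\delta$ and~$B$ introduced there. \emph{It never depends on~$C$ or on the mesh.}

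\subsection{Trial and Test Spaces}

Let $0=T_0<\dots<T_L=T$, $I_\ell=(T_{\ell-1},T_\ell]$, $\Delta_\ell=T_\ell-T_{\ell-1}$, and $\Delta=\max_\ell\Delta_\ell\le1$. We write $\|\cdot\|_\ell$ and $\|\cdot\|$ for the supremum norms on $I_\ell$ and $[0,T]$. Fix $r\ge1$. The trial space~$V$ consists of the continuous functions whose restrictions to the intervals~$I_\ell$ lie in~$\cP_r$, the polynomials of degree at most~$r$. The test functions are piecewise in~$\cP_{r-1}$.

Let $\langle u,v\rangle_\ell$ denote $\int_{I_\ell}u\cdot v\dt$, evaluated either exactly or by the Gauss rule with a fixed number $s\ge r$ of points. Let $\Pi$ be the orthogonal projection onto~$\cP_{r-1}$ for this product, applied on each interval and to each component. Since the rule is exact on~$\cP_{2r-1}$,
\begin{equation}\label{eq:orth}
\int_{I_\ell}\varphi\cdot(1-\Pi)v\dt=0\qquad\text{for }\varphi\in\cP_j,\ v\in\cP_k,\ j\le r-1,\ j+k\le2r-1 .
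\end{equation}
In particular, $\Pi$ agrees with the $L^2$-projection on~$\cP_r$. For $v\in\cP_r$, the function $(1-\Pi)v$ is a multiple of the Legendre polynomial of degree~$r$. It thus vanishes at the $r$ Gauss points of~$I_\ell$.

We use the inverse inequality $\Delta_\ell\|\dot v\|_\ell\lesssim\|v\|_\ell$ on~$\cP_r$ and the estimates $\|(1-\Pi)v\|_\ell\lesssim\Delta_\ell^k\|v^{(k)}\|_\ell$, $0\le k\le r$, without further mention. If $R$ is a matrix function and $w\in\cP_{r-1}$, subtracting a constant from~$R$ gives
\begin{equation}\label{eq:comm}
\|(1-\Pi)(Rw)\|_\ell\lesssim\Delta_\ell\|\dot R\|_\ell\|w\|_\ell,\qquad
\|\Pi(R\,(1-\Pi)v)\|_\ell\lesssim\Delta_\ell\|\dot R\|_\ell\|(1-\Pi)v\|_\ell .
\end{equation}

\subsection{The Discrete Constraint and Its Force}

Let $q_0$, $p_0$, $\lambda_0$ be initial values with $g(q_0)=C\lambda_0$. We approximate $q$, $p=\dot q$, and~$\lambda$ by functions $Q,P,N\in V$ that take these initial values and satisfy
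\begin{subequations}\label{eq:cG}
\begin{align}
\dot Q&=\Pi P, \label{eq:cG:a}\\
\dot P&=\Pi\big(f(Q)-G(Q)^\top\Lambda\big),\qquad \Lambda:=\Pi N, \label{eq:cG:b}\\
C\dot N&=\Pi\big(G(Q)\dot Q\big). \label{eq:cG:c}
\end{align}
\end{subequations}
The discrete multiplier is~$\Lambda$. The same form $\langle\mu,G(Q)w\rangle_\ell$ defines both the constraint and its force, which is the sense in which the scheme is variationally consistent. For $C=0$ and exact integration, an integration by parts turns~\eqref{eq:cG:c} into
\[
g(Q(T_\ell))=0,\qquad \int_{I_\ell}\mu\cdot g(Q)\dt=0\quad\text{for all }\mu\in\cP_{r-2},
\]
where the second condition is void for $r=1$. Hence the constraint is imposed on the positions.

The conservation properties of such schemes are well known, cf.~\cite{BS,GBS,EHS}. We include the short proof.

\begin{proposition}\label{prop:cons}
Every solution of~\eqref{eq:cG} satisfies
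\begin{equation}\label{eq:power}
\tfrac12\Big[\,|P|^2+|\Ch N|^2\Big]_{T_{\ell-1}}^{T_\ell}=\langle f(Q),\dot Q\rangle_\ell .
\end{equation}
Moreover, the following holds at the mesh points.
\begin{enumerate}
\item[(i)] If $\ddt g(Q)$ is integrated exactly, then $g(Q)=CN$.
\item[(ii)] If $f=-\nabla U(q)$ and $\ddt U(Q)$ is integrated exactly, then $\frac12|P|^2+U(Q)+\frac12|\Ch N|^2$ is conserved.
\item[(iii)] Let $s=r$, and let $v(q)=Sq+v_0$ with $S^\top=-S$ satisfy $Gv=0$ and $f\cdot v=0$. Then the momentum $P\cdot v(Q)$ is conserved.
\end{enumerate}
\end{proposition}

\begin{proof}
Testing~\eqref{eq:cG:b} with $\Pi P$ and~\eqref{eq:cG:c} with~$\Lambda$ gives~\eqref{eq:power} and hence~(ii). Testing~\eqref{eq:cG:c} with constants gives~(i). For $s=r$, the functions $\Pi v(Q)$ and $v(Q)$ agree at the quadrature points, so that $\int_{I_\ell}\dot P\cdot v(Q)\dt=0$. Together with $\int_{I_\ell}P\cdot S\dot Q\dt=\int_{I_\ell}\Pi P\cdot S\,\Pi P\dt=0$, this gives~(iii).
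\end{proof}

The step size restriction that ensures solvability depends on the energy but not on the stiffness.

\begin{theorem}\label{thm:solv}
There are constants $\theta_0,c_0\in(0,1]$, independent of~$C$, with the following property. Let $K\ge1$ and suppose that
\[
Q(T_{\ell-1})\in\Omega,\qquad |P(T_{\ell-1})|+|\Ch N(T_{\ell-1})|\le K,\qquad \Delta_\ell\le c_0/K .
\]
Then \eqref{eq:cG} has exactly one solution on~$I_\ell$ with $\|Q-Q(T_{\ell-1})\|_\ell\le\theta_0$. It satisfies
\begin{equation}\label{eq:apriori}
\|P\|_\ell+\|\Ch N\|_\ell+\Delta_\ell\|\Lambda\|_\ell\lesssim K .
\end{equation}
\end{theorem}

By the discrete solution we always mean this one. The proof is given in Section~\ref{sec:local}, after some examples.

\subsection{Examples}

\subsubsection{Quadratic Constraints}

Let $g$ be quadratic, as it is for distance constraints and Green strains. For $r=s=1$, with the index~$1/2$ denoting arithmetic means, the first step reads
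\begin{align*}
Q_1-Q_0&=\Delta_1P_{1/2},\\
P_1-P_0&=\Delta_1\big(f(Q_{1/2},T_{1/2})-G(Q_{1/2})^\top N_{1/2}\big),\\
CN_1&=g(Q_1).
\end{align*}
For definite~$C$, the elastic force is computed from the mean of the strains $g(Q_0)$ and~$g(Q_1)$, as in~\cite{ST}. For $C=0$, the constraint is treated as in~\cite{Gonzalez}. If $U$ is at most quadratic as well, then all three parts of Proposition~\ref{prop:cons} apply for $s=r$ and any~$r$. This gives energy--momentum schemes of every degree.

\subsubsection{Energy Conservation Is Not Sufficient}

Consider the elastic pendulum with $f=0$, $g(q)=\frac12(|q|^2-1)$, and $C=\eps^2$, starting on the unit circle with unit tangential velocity. Suppose that we eliminate~$\lambda$ first and then apply the usual cG scheme of degree one with exact integration. This scheme also conserves the energy, so $|P|\le1$ and $|g(Q)|\le\eps$ at the mesh points.

On a step with displacement~$w$ and local coordinate $\tau\in[0,1]$, we then have $g(Q)=-\frac12\tau(1-\tau)|w|^2+\cO(\eps)$. The momentum equation gives $\int_0^1g(Q)Q\,\mathrm d\tau=\cO(\eps^2/\Delta_\ell)$, and hence $|w|^2\lesssim\eps+\eps^2/\Delta_\ell$ for small~$\eps$. On any fixed mesh, the numerical pendulum comes to a halt as $\eps\to0$, while the exact one rotates. Uniform convergence therefore depends on the particular form of~\eqref{eq:cG:c}.

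\subsection{Local Estimates and Solvability}\label{sec:local}

Everything below rests on two lemmas for the linear problem
\begin{equation}\label{eq:lin}
\dot u=\Pi\big(F-\hG^\top\Pi v\big),\qquad C\dot v=\Pi\big(\hG\,\Pi u+D\big)
\end{equation}
on a single interval~$I_\ell$. Here $u,v\in\cP_r$ are unknown, and $F$, $D$, and the $m\times n$ matrix~$\hG$ are given continuous functions.

\begin{lemma}\label{lem:local}
There is $\theta>0$, independent of~$C$, such that the following holds if $\|\hG-G(x)\|_\ell\le\theta$ for some $x\in\Omega$. For all initial values $u_0,v_0$ at $T_{\ell-1}$, problem~\eqref{eq:lin} has a unique solution, and
\begin{equation}\label{eq:local}
\|u\|_\ell+\|\Ch v\|_\ell+\Delta_\ell\|\Pi v\|_\ell\lesssim|u_0|+|\Ch v_0|+\Delta_\ell\|F\|_\ell+\|D\|_\ell .
\end{equation}
\end{lemma}

\begin{proof}
We use the coercivity of Gauss methods, cf.~\cite[Sect.~IV.14]{HW}. Let $\tau_k$ and~$w_k$ be the nodes and weights of the $r$-point Gauss rule on $[0,1]$, and set $\omega_k=w_k(1-\tau_k)/\tau_k$. For $z(\tau)=z_0+\tau\tilde z(\tau)$ with $\tilde z\in\cP_{r-1}$,
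\[
\sum_k\omega_k\,(z(\tau_k)-z_0)\cdot z'(\tau_k)=\int_0^1(1-\tau)\,\tilde z\cdot(\tilde z+\tau\tilde z')\,\mathrm d\tau=\frac12\int_0^1|\tilde z|^2\,\mathrm d\tau .
\]
By equivalence of norms on~$\cP_r$, there is thus $c>0$ with
\begin{equation}\label{eq:coerc}
c\max_{[0,1]}|z|^2\le c^{-1}|z_0|^2+\sum_k\omega_k\,z(\tau_k)\cdot z'(\tau_k).
\end{equation}

First let $\hG=G(x)$ be constant. We apply~\eqref{eq:coerc} to $z=(u,\Ch v)$, transformed to $[0,1]$. At the Gauss points we have $\Pi u=u$ and $\Pi v=v$. The terms with~$\hG$ therefore cancel, and $u\cdot\dot u+v\cdot C\dot v=u\cdot\Pi F+\Pi v\cdot\Pi D$ at these points. This gives
\[
\|u\|_\ell^2+\|\Ch v\|_\ell^2\lesssim|u_0|^2+|\Ch v_0|^2+\Delta_\ell\|F\|_\ell\|u\|_\ell+\Delta_\ell\|\Pi v\|_\ell\|D\|_\ell .
\]
Since $G(x)$ has full rank, the first equation in~\eqref{eq:lin} yields $\Delta_\ell\|\Pi v\|_\ell\lesssim\|u\|_\ell+\Delta_\ell\|F\|_\ell$. Young's inequality now gives~\eqref{eq:local}.

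For variable~$\hG$, we add $(G(x)-\hG)^\top\Pi v$ to~$F$ and $(\hG-G(x))\Pi u$ to~$D$. The additional terms on the right of~\eqref{eq:local} are $\cO(\theta\Delta_\ell\|\Pi v\|_\ell+\theta\|u\|_\ell)$ and can be absorbed for small~$\theta$.

For zero data, \eqref{eq:local} shows $u=0$ and $\Pi v=0$. Then $v$ is a multiple of a Legendre polynomial and vanishes at~$T_{\ell-1}$, so $v=0$. The linear system is square and hence uniquely solvable.
\end{proof}

Estimate~\eqref{eq:local} cannot be iterated over many steps. The next lemma shows that a right-hand side of the form $D=\hG\xi$ can be moved into the energy.

\begin{lemma}\label{lem:energy}
Let $(u,v)$ solve~\eqref{eq:lin} with $\|\hG\|_\ell\lesssim1$ and $D=\hG\xi+\widetilde D$, where $\xi$ is continuously differentiable on~$\overline{I_\ell}$. Then
\begin{multline*}
\Big[\tfrac12|u|^2+\tfrac12|\Ch v|^2+u\cdot\xi\Big]_{T_{\ell-1}}^{T_\ell}\\
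\lesssim\Delta_\ell\Big(\|F\|_\ell\big(\|u\|_\ell+\|\xi\|_\ell\big)+\|u\|_\ell\|\dot\xi\|_\ell+\|\Pi v\|_\ell\big(\Delta_\ell\|\dot\xi\|_\ell+\|\widetilde D\|_\ell\big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Testing the two equations with $\Pi(u+\xi)$ and $\Pi v$ and adding them gives
\[
\Big[\tfrac12|u|^2+\tfrac12|\Ch v|^2\Big]_{T_{\ell-1}}^{T_\ell}+\int_{I_\ell}\dot u\cdot\Pi\xi\dt
=\langle F,\Pi(u+\xi)\rangle_\ell+\langle\Pi v,\hG(1-\Pi)\xi+\widetilde D\rangle_\ell .
\]
The integral equals $[u\cdot\xi]_{T_{\ell-1}}^{T_\ell}-\int_{I_\ell}\big(u\cdot\dot\xi+\dot u\cdot(1-\Pi)\xi\big)\dt$. The claim follows from $\|(1-\Pi)\xi\|_\ell\lesssim\Delta_\ell\|\dot\xi\|_\ell$ and the inverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Set $x=Q(T_{\ell-1})$ and choose $\theta_0$ such that $G$ varies by at most~$\theta$ over distances up to~$\theta_0$. Given $X\in\cP_r$ with $\|X-x\|_\ell\le\theta_0$, let $(P,N)$ solve~\eqref{eq:lin} with $\hG=G(X)$, $F=f(X)$, $D=0$, and the prescribed initial values. By Lemma~\ref{lem:local}, this pair satisfies~\eqref{eq:apriori}. Hence $\Phi(X)=x+\int_{T_{\ell-1}}^t\Pi P$ fulfills $\|\Phi(X)-x\|_\ell\lesssim\Delta_\ell K$.

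For two arguments $X_1,X_2$, the difference of the solutions solves~\eqref{eq:lin} with zero initial values, $\hG=G(X_1)$, and
\[
F=f(X_1)-f(X_2)-(G(X_1)-G(X_2))^\top\Pi N_2,\qquad D=(G(X_1)-G(X_2))\Pi P_2 .
\]
By~\eqref{eq:apriori} and~\eqref{eq:local}, $\|P_1-P_2\|_\ell\lesssim K\|X_1-X_2\|_\ell$. For small~$c_0$, the map~$\Phi$ is thus a contraction of the ball $\|X-x\|_\ell\le\theta_0$ into itself. Its fixed points correspond exactly to the solutions of~\eqref{eq:cG} in this ball.
\end{proof}

%=====================================================================
\section{Error Analysis}\label{sec:error}

We compare the discrete solution with a \emph{smooth motion}, that is, a solution whose derivatives are bounded independently of~$C$. Every solution for $C=0$ is of this kind. For $C=\eps^2\id$ and small~$\eps$, there is a smooth motion within $\cO(\eps^2)$ of every rigid solution~\cite{Lubich}. We allow a defect~$d$ in the force, which will be useful in Section~\ref{sec:osc}. The main case is $d=0$.

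\begin{assumption}\label{ass:smooth}
The pair $(q,\lambda)$ satisfies $\ddot q=f(q)-G(q)^\top\lambda+d$ and $C\lambda=g(q)$ on $[0,T]$. The derivatives of~$q$ of orders $1,\dots,2r+3$ and those of~$\lambda$ of orders $0,\dots,2r+1$ are continuous and bounded by~$B$. For all~$t$, the ball of radius $\delta>0$ around~$q(t)$ lies in~$\Omega$.
\end{assumption}

With $p=\dot q$, we set
\[
\eta=|q_0-q(0)|+|p_0-p(0)|+|\Ch(\lambda_0-\lambda(0))|+\|d\|,\qquad \sigma=\eta+\Delta^r .
\]
From now on, $\hG$ stands for the function $t\mapsto G(Q(t))$.

\subsection{Convergence in the Energy Norm}

For $v\in\{q,p,\lambda\}$, let $\bar v\in V$ be defined by $\bar v(0)=v(0)$ and the condition that $\dot{\bar v}$ is the $L^2$-projection of~$\dot v$ onto~$\cP_{r-1}$ on each interval. Then $\bar v=v$ at the mesh points, and on~$I_\ell$ we have
\[
\bar v-v=\cO(\Delta_\ell^{r+1}),\qquad \dot{\bar v}-\Pi\dot v=\cO(\Delta_\ell^{r+1}),\qquad \dot{\bar v}-\dot v=\cO(\Delta_\ell^{r}).
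\]
The second estimate holds because both projections agree on~$\cP_r$. A comparison with Taylor polynomials shows that all derivatives of $\bar v$ and $\Pi\bar v$ on~$I_\ell$ are $\cO(1)$. We define
\[
e_q=Q-\bar q,\qquad e_p=P-\bar p,\qquad e_\lambda=N-\bar\lambda .
\]

\begin{theorem}\label{thm:energy}
Let Assumption~\ref{ass:smooth} hold. There is $c_1>0$, independent of $C$ and the mesh, such that for $\eta+\Delta\le c_1$ the discrete solution exists on $[0,T]$, stays in~$\Omega$, and satisfies
\begin{equation}\label{eq:main}
\|e_q\|_\ell+\|\dot e_q\|_\ell+\|e_p\|_\ell+\|\Ch e_\lambda\|_\ell+\Delta_\ell\|\Pi e_\lambda\|_\ell\lesssim\sigma
\end{equation}
for all~$\ell$. In particular,
\[
\|Q-q\|+\|\dot Q-\dot q\|+\|P-p\|+\|\Ch(N-\lambda)\|\lesssim\eta+\Delta^r .
\]
\end{theorem}

\begin{proof}
We first estimate the defects of $(\bar q,\bar p,\bar\lambda)$ on~$I_\ell$:
\begin{align*}
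\delta_1&:=\Pi\bar p-\dot{\bar q}=\cO(\Delta_\ell^{r+1}),\\
\delta_2&:=\Pi\big(f(\bar q)-G(\bar q)^\top\Pi\bar\lambda\big)-\dot{\bar p}=\cO(\Delta_\ell^{r+1}+\|d\|),\\
\delta_3&:=\Pi\big(G(\bar q)\Pi\bar p\big)-C\dot{\bar\lambda}=\cO(\Delta_\ell^{r+1}).
\end{align*}
To see this, replace $\bar v$ by~$v$ and $\dot{\bar v}$ by~$\Pi\dot v$, which costs $\cO(\Delta_\ell^{r+1})$. Then use the equations for $(q,\lambda)$, including $C\dot\lambda=G(q)p$. Apart from $\Pi d$, there remain the terms $\Pi(G(q)^\top(1-\Pi)\lambda)$ and $\Pi(G(q)(1-\Pi)p)$, which are $\cO(\Delta_\ell^{r+1})$ by~\eqref{eq:comm}.

The errors satisfy
\begin{equation}\label{eq:err}
\dot e_q=\Pi e_p+\delta_1,\qquad \dot e_p=\Pi\big(F-\hG^\top\Pi e_\lambda\big),\qquad C\dot e_\lambda=\Pi\big(\hG\,\Pi e_p+D\big)
\end{equation}
with
\[
F=f(Q)-f(\bar q)-(\hG-G(\bar q))^\top\Pi\bar\lambda+\delta_2,\qquad D=(\hG-G(\bar q))\Pi\bar p+\delta_3 .
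\]
Let $E_\ell$ be the value of $|e_q|+|e_p|+|\Ch e_\lambda|$ at~$T_\ell$. We argue by induction and suppose that $E_\ell\le\min\{1,\delta/2\}$ for all $\ell<j$. For small~$\Delta$, Theorem~\ref{thm:solv} then provides the solution on $[0,T_j]$, with $\dot Q=\cO(1)$ and $Q(t)\in\Omega$.

Let $\ell\le j$ and $Z_\ell=E_{\ell-1}+\Delta^r+\|d\|$. Both $\|F\|_\ell$ and $\|D\|_\ell$ are $\cO(\|e_q\|_\ell+\Delta^r+\|d\|)$. We apply Lemma~\ref{lem:local} to $(e_p,e_\lambda)$ and use $\|e_q\|_\ell\le E_{\ell-1}+\Delta_\ell\|\dot e_q\|_\ell$ together with the first equation in~\eqref{eq:err}. For small~$\Delta$, this gives
\begin{equation}\label{eq:step}
\|e_q\|_\ell+\|\dot e_q\|_\ell+\|e_p\|_\ell+\|\Ch e_\lambda\|_\ell+\Delta_\ell\|\Pi e_\lambda\|_\ell\lesssim Z_\ell .
\end{equation}

Now define the continuous function
\[
\xi=\hG^+\big(\hG-G(\bar q)\big)p .
\]
It satisfies $|\xi|\lesssim|e_q|$ and $|\dot\xi|\lesssim|e_q|+|\dot e_q|$. Moreover,
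\[
\widetilde D:=D-\hG\xi=(\hG-G(\bar q))(\Pi\bar p-p)+\delta_3=\cO(\Delta_\ell Z_\ell).
\]
The factor~$\Delta_\ell$ here compensates for the weak bound on~$\Pi e_\lambda$ in~\eqref{eq:step}. Consider the modified energy
\[
\mathcal E=\tfrac12|e_p|^2+\tfrac12|\Ch e_\lambda|^2+e_p\cdot\xi+\beta|e_q|^2 .
\]
For a sufficiently large constant $\beta=\cO(1)$, we have $E_\ell^2\lesssim\mathcal E(T_\ell)\lesssim E_\ell^2$. Lemma~\ref{lem:energy} and~\eqref{eq:step} yield
\[
\mathcal E(T_\ell)-\mathcal E(T_{\ell-1})\lesssim\Delta_\ell Z_\ell^2\lesssim\Delta_\ell\big(\mathcal E(T_{\ell-1})+\sigma^2\big).
\]
By the discrete Gronwall inequality, $E_j\lesssim\sigma$ with a constant independent of~$j$. For small~$c_1$, this completes the induction, and~\eqref{eq:main} follows from~\eqref{eq:step}.
\end{proof}

In the rest of this section we assume $\eta+\Delta\le c_1$.

\subsection{Estimates for the Residuals}

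The multiplier error is only known to be $\cO(\sigma/\Delta_\ell)$. Nevertheless, the residuals
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_1=(1-\Pi)P,\qquad \rho_2=(1-\Pi)\big(f(Q)-\hG^\top\Lambda\big),\qquad \rho_3=(1-\Pi)(\hG\dot Q),\\
\rho_4=(1-\Pi)CN,\qquad \rho_5=(1-\Pi)\big(\hG^\top\Pi e_\lambda\big)
\end{gathered}
\end{equation}
are small, and their moments are smaller still. We call a function on~$I_\ell$ \emph{regular} if its norm in $W^{2r,\infty}(I_\ell)$ is $\cO(1)$.

\begin{lemma}\label{lem:res}
For $i=1,\dots,5$ and regular~$\varphi$,
\[
\|\rho_i\|_\ell\lesssim\sigma,\qquad \int_{I_\ell}\varphi\cdot\rho_i\dt=\cO(\Delta_\ell\sigma^2).
\]
\end{lemma}

\begin{proof}
We claim that each $\rho_i$ is the image under $1-\Pi$ of a finite sum of terms of the following types:
\begin{enumerate}
\item[(a)] a regular function~$\alpha$;
\item[(b)] a product $\alpha u$ of a regular matrix function~$\alpha$ and some $u\in\cP_r$ with $\|u\|_\ell\lesssim\sigma$;
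\item[(c)] an element of~$\cP_{r-1}$;
\item[(d)] a function of size $\cO(\sigma^2)$.
\end{enumerate}
For $\rho_1$ and~$\rho_4$, this is clear from~\eqref{eq:main}. For $\hG\dot Q$ and for $f(Q)-\hG^\top\Pi\bar\lambda$, it follows by Taylor expansion around~$\bar q$.

It remains to consider $\hG^\top b$ with $b=\Pi e_\lambda$. We write $G(\bar q(t))=G(\bar q(T_{\ell-1}))+(t-T_{\ell-1})\alpha(t)$ with regular~$\alpha$. Since $(t-T_{\ell-1})b\in\cP_r$ is $\cO(\sigma)$, the product $G(\bar q)^\top b$ is a sum of terms of types (c) and~(b). The derivative of $\hG-G(\bar q)$ is $\cO(\sigma)$, so this matrix is a constant plus $\cO(\Delta_\ell\sigma)$. Its product with~$b$ is thus a sum of terms of types (c) and~(d). This proves the claim.

The first estimate is now immediate, and so is the second for types (c) and~(d). For types (a) and~(b), we expand $\varphi$ and~$\alpha$ in powers of $t-T_{\ell-1}$ and consider the terms of degree~$j$ in~$\varphi$ and degree~$k$ in~$\alpha$. For type~(a), those with $j+k\le2r-1$ do not contribute, because either $k\le r-1$ or~\eqref{eq:orth} applies. The rest contributes $\cO(\Delta_\ell^{2r+1})$. For type~(b), those with $j+k\le r-1$ do not contribute by~\eqref{eq:orth}, and the rest contributes $\cO(\Delta_\ell^{r+1}\sigma)$. Both are $\cO(\Delta_\ell\sigma^2)$.
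\end{proof}

\subsection{Optimal Order for the Positions}

The positions are one order more accurate than the energy estimate suggests. The reason is that the time integrals of the errors satisfy a system of the form~\eqref{eq:lin} again.

\begin{theorem}\label{thm:pos}
If $\eta=0$, then $\|Q-q\|\lesssim\Delta^{r+1}$.
\end{theorem}

\begin{proof}
Here $\sigma=\Delta^r$. Set $\vartheta=\Delta\sigma$ and note that $\sigma^2\le\vartheta$. With $M_\ell=\max_{j\le\ell}|e_q(T_j)|$, estimate~\eqref{eq:main} shows that $|e_q|\lesssim M_{\ell-1}+\vartheta$ on $[0,T_\ell]$. It therefore suffices to prove $M_L\lesssim\vartheta$. We introduce the continuous functions
\[
y(t)=\int_0^t\Pi e_\lambda,\qquad k=e_p+\hG^\top y,\qquad z=Ce_\lambda-\hG e_q .
\]
All three vanish at $t=0$, and $y\in V$.

We begin with~$k$. From $y=(\hG^+)^\top(k-e_p)$ and~\eqref{eq:err}, we get
\[
\dot k=\Pi F+\widehat H(k-e_p)+\rho_5,\qquad \widehat H:=\big(\hG^+\ddt\hG\big)^\top=\cO(1).
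\]
Lemma~\ref{lem:res} with constant~$\varphi$ gives $\int_0^t\rho_5=\cO(\sigma^2+\Delta\sigma)=\cO(\vartheta)$. By Gronwall's inequality, $k=\cO(\sigma)$, and hence $y=\cO(\sigma)$.

To improve the bound on~$k$, let $H$ be defined like~$\widehat H$ with $q$ in place of~$Q$. Then $\widehat H-H=\cO(\sigma)$ and $\dot H=\cO(1)$. For $t\le T_\ell$, it follows that
\[
\int_0^t\widehat He_p=\int_0^tH\big(\dot e_q-\delta_1+(1-\Pi)e_p\big)+\cO(\sigma^2)=\cO(M_{\ell-1}+\vartheta).
\]
Here we integrated $H\dot e_q$ by parts and used that $(1-\Pi)e_p=\cO(\sigma)$ has mean zero on each interval. Since also $\Pi F=\cO(M_{\ell-1}+\vartheta)$, Gronwall's inequality gives $k=\cO(M_{\ell-1}+\vartheta)$ on $[0,T_\ell]$. Inserting $e_p=k-\hG^\top y$ into~\eqref{eq:err} and using~\eqref{eq:comm}, we obtain on~$I_\ell$
\begin{equation}\label{eq:low1}
\dot e_q=\Pi\big(F_1-\hG^\top\Pi y\big),\qquad F_1:=k+\delta_1-\Pi\big(\hG^\top(1-\Pi)y\big)=\cO(M_{\ell-1}+\vartheta).
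\end{equation}

Next we turn to~$z$. By~\eqref{eq:err},
\[
\dot z=-(1-\Pi)(\hG\dot e_q)-\Pi(\hG\delta_1)+\Pi D-\big(\ddt\hG\big)e_q .
\]
The first two terms are $\cO(\vartheta)$, by~\eqref{eq:comm} and the bound on~$\delta_1$. Both $D$ and $(\ddt\hG)e_q$ equal $g_{qq}(q)[p,e_q]$ up to $\cO(\vartheta)$. This function has a derivative of size $\cO(\sigma)$, so $\Pi$ changes it only by $\cO(\vartheta)$. Hence $\dot z$ and~$z$ are $\cO(\vartheta)$, and the same holds for $\xi_1:=\hG^+z$ and its derivative. From $C\dot y=\Pi(Ce_\lambda)=\Pi(\hG e_q+z)$ and~\eqref{eq:comm}, we find
\begin{equation}\label{eq:low2}
C\dot y=\Pi\big(\hG\,\Pi e_q+\hG\xi_1+\widetilde D_1\big),\qquad \widetilde D_1:=\Pi\big(\hG(1-\Pi)e_q\big)=\cO(\Delta_\ell^2\sigma).
\end{equation}

By~\eqref{eq:low1} and~\eqref{eq:low2}, Lemma~\ref{lem:energy} applies to $(u,v)=(e_q,y)$. Its last term is $\cO(\Delta_\ell\cdot\sigma\cdot\Delta_\ell\vartheta)=\cO(\Delta_\ell\vartheta^2)$. Therefore
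\[
\Big[\tfrac12|e_q|^2+\tfrac12|\Ch y|^2+e_q\cdot\xi_1\Big]_{T_{\ell-1}}^{T_\ell}\lesssim\Delta_\ell(M_{\ell-1}+\vartheta)^2 .
\]
Summation gives $M_\ell^2\lesssim\vartheta^2+\sum_{j\le\ell}\Delta_jM_{j-1}^2$, and the discrete Gronwall inequality concludes the proof.
\end{proof}

\subsection{Superconvergence}

As for ODEs~\cite{EF}, order~$2r$ is obtained by duality. In this subsection, $G$ and~$\Theta$ without argument are evaluated at~$q(t)$. Let $A(t)$ be the Jacobian of $x\mapsto G(x)^\top\lambda(t)-f(x,t)$ at $x=q(t)$. For a mesh point~$t_*>0$, we consider on $[0,t_*]$ the adjoint problem
\begin{equation}\label{eq:adj}
\ddot\varphi+A^\top\varphi+G^\top\mu=\psi,\qquad G\varphi-C\mu=\chi .
\end{equation}
Most of its solutions oscillate rapidly. The following lemma selects smooth ones, following the bounded derivative principle of Kreiss~\cite{Kreiss}. It needs no condition on the distribution of the eigenvalues of~$C$.

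\begin{lemma}\label{lem:adj}
Let $k=2r+1$. There is $\eps_0>0$, independent of $C$ and~$t_*$, such that in each of the following two cases \eqref{eq:adj} has a solution with $\|\varphi\|_{W^{k+1,\infty}}+\|\mu\|_{W^{k-1,\infty}}\lesssim1$.
\begin{enumerate}
\item[(a)] The data $\psi,\chi$ are smooth, vanish near~$t_*$, and satisfy $\|\psi\|_{W^{k,\infty}},\|\chi\|_{W^{k+2,\infty}}\le1$. We prescribe $\varphi(t_*)=\dot\varphi(t_*)=0$.
\item[(b)] We have $\psi=0$, $\chi=0$, and $\eps\le\eps_0$. We prescribe $\Theta\varphi=a_0$ and $\Theta\dot\varphi=a_1$ at~$t_*$, where $a_0,a_1\in\ker G(q(t_*))$ and $|a_0|,|a_1|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat definite~$C$. The general case follows by adding a small multiple of the identity to~$C$ in~\eqref{eq:adj} and passing to the limit with the Arzel\`a--Ascoli theorem. For definite~$C$, problem~\eqref{eq:adj} is a linear second-order ODE for~$\varphi$, and $\varphi$ and~$\mu$ have $k+2$ continuous derivatives.

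Set $S=1+\sum_{i\le k+1}|\varphi^{(i)}|$. From $\mu=(G^+)^\top(\psi-\ddot\varphi-A^\top\varphi)$ we get $\mu^{(j)}=\cO(S)$ for $j\le k-1$. Define
\[
w=\varphi^{(k+1)}+G^+\big((G\varphi-\chi)^{(k+1)}-G\varphi^{(k+1)}\big).
\]
Then $Gw=C\mu^{(k+1)}$, and $w-\varphi^{(k+1)}$ contains derivatives of~$\varphi$ only up to order~$k$. Differentiating the first equation in~\eqref{eq:adj} $k$~times gives $\dot w+G^\top\mu^{(k)}=\cO(S)$. Consequently,
\[
\ddt\big(|w|^2+|\Ch\mu^{(k)}|^2\big)=2w\cdot\big(\dot w+G^\top\mu^{(k)}\big)=\cO(S^2).
\]
The function $\mathcal F=1+|w|^2+|\Ch\mu^{(k)}|^2+\sum_{i\le k}|\varphi^{(i)}|^2$ thus satisfies $|\dot{\mathcal F}|\lesssim S^2\lesssim\mathcal F$. It remains to ensure $\mathcal F(t_*)\lesssim1$. In case~(a) this holds because the solution vanishes near~$t_*$.

In case~(b), we construct values $\varphi_0,\dots,\varphi_{k+1}$ and $\mu_0,\dots,\mu_{k+1}$ for the derivatives at~$t_*$. We put $\mu_k=\mu_{k+1}=0$ and require $\Theta\varphi_0=a_0$ and $\Theta\varphi_1=a_1$. We further impose, at~$t_*$, the derivatives of orders $0,\dots,k-1$ of the first equation in~\eqref{eq:adj} and those of orders $0,\dots,k+1$ of the second. This is a square linear system.

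For $C=0$, the system is block triangular. It determines $\varphi_0$, then $\varphi_1$, and then successively the pairs $(\varphi_{j+2},\mu_j)$ through the matrix
\[
\begin{bmatrix}\id&G^\top\\G&0\end{bmatrix}.
\]
Its inverse is therefore $\cO(1)$. This remains true for $|C|\le\eps_0^2$ if $\eps_0$ is small enough.

Now solve the ODE with $\varphi(t_*)=\varphi_0$ and $\dot\varphi(t_*)=\varphi_1$. Since $C$ is invertible, the differentiated equations determine the higher derivatives at~$t_*$ recursively from these two values. Hence these derivatives coincide with the $\varphi_j$ and~$\mu_j$, and $\mathcal F(t_*)\lesssim1$.
\end{proof}

As in~\cite{AH}, we measure the multiplier by its action on smooth functions. We use the dual norm
\[
\|v\|_*=\sup\Big\{\int_0^T\psi\cdot v\dt\ :\ \psi\text{ is smooth and vanishes near }T,\ \|\psi\|_{W^{2r+3,\infty}}\le1\Big\}.
\]
The part of the data error that affects the slow motion to first order is
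\[
\eta_0=|q_0-q(0)|+|\Theta(q(0))(p_0-p(0))|+\|d\| .
\]

\begin{theorem}\label{thm:super}
Under the assumptions of Theorem~\ref{thm:energy},
\begin{equation}\label{eq:dual}
\|Q-q\|_*+\|P-p\|_*+\|\Lambda-\lambda\|_*\lesssim\eta+\Delta^{2r}.
\end{equation}
If in addition $\eps\le\eps_0$, then at every mesh point
\begin{equation}\label{eq:nodal}
|Q-q|+|\Theta(q)(P-p)|\lesssim\eta_0+\sigma^2+\eps\sigma .
\end{equation}
For $\eta=0$, the right-hand side of~\eqref{eq:nodal} is $\Delta^{2r}+\eps\Delta^r$.
\end{theorem}

\begin{proof}
Let $E_q=Q-q$, $E_p=P-p$, and $E_\lambda=\Lambda-\lambda$. By~\eqref{eq:cG} and~\eqref{eq:rho},
\begin{align}
\dot E_q&=E_p-\rho_1,\notag\\
\dot E_p&=-AE_q-\hG^\top E_\lambda-\rho_2-d+\cO(\sigma^2).\label{eq:Ep}
\end{align}
Further, $\ddt g(Q)=C\dot N+\rho_3$ and $g(q_0)=C\lambda_0$. With $g(Q)-g(q)=GE_q+\cO(\sigma^2)$, this gives
\begin{equation}\label{eq:Ec}
GE_q=C(N-\lambda)+\int_0^t\rho_3+\cO(\sigma^2)=CE_\lambda+\rho_4+\int_0^t\rho_3+\cO(\sigma^2).
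\end{equation}
Let $(\varphi,\mu)$ be one of the solutions from Lemma~\ref{lem:adj}. Combining these equations with~\eqref{eq:adj}, we obtain
\begin{multline*}
\ddt\big(\varphi\cdot E_p-\dot\varphi\cdot E_q\big)+\psi\cdot E_q+\chi\cdot E_\lambda\\
=\dot\varphi\cdot\rho_1-\varphi\cdot\rho_2+\mu\cdot\Big(\rho_4+\int_0^t\rho_3\Big)-E_\lambda\cdot(\hG-G)\varphi+\cO(\sigma^2+\|d\|).
\end{multline*}
We integrate over $[0,t_*]$. The functions $\dot\varphi$, $\varphi$, $\mu$, and $\int_t^{t_*}\mu$ are regular. By Lemma~\ref{lem:res}, and Fubini's theorem in the case of~$\rho_3$, the terms with the residuals contribute $\cO(\sigma^2)$.

For the term with $\hG-G$, set $\zeta=\hG^+(\hG-G)\varphi$. This function is continuous, and $\zeta$ and~$\dot\zeta$ are $\cO(\sigma)$. Equation~\eqref{eq:Ep} shows $\hG^\top E_\lambda=-\dot E_p+\cO(\sigma)$. An integration by parts gives
\[
\int_0^{t_*}E_\lambda\cdot(\hG-G)\varphi\dt=\int_0^{t_*}\zeta\cdot\hG^\top E_\lambda\dt=-\int_0^{t_*}\zeta\cdot\dot E_p\dt+\cO(\sigma^2)=\cO(\sigma^2).
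\]
We arrive at the error representation
\begin{equation}\label{eq:repr}
\Big[\varphi\cdot E_p-\dot\varphi\cdot E_q\Big]_0^{t_*}+\int_0^{t_*}(\psi\cdot E_q+\chi\cdot E_\lambda)\dt=\cO(\sigma^2+\|d\|).
\end{equation}

In case~(a) of Lemma~\ref{lem:adj} with $t_*=T$, the boundary terms are $\cO(\eta)$. This proves~\eqref{eq:dual} for $E_q$ and~$E_\lambda$. For~$E_p$, we use
\[
\int_0^T\psi\cdot E_p\dt=\int_0^T(\psi\cdot\rho_1-\dot\psi\cdot E_q)\dt+\cO(\eta)
\]
and apply Lemma~\ref{lem:res} as well as~\eqref{eq:repr} with $\dot\psi$ in place of~$\psi$.

To prove~\eqref{eq:nodal}, denote its right-hand side by~$\nu$. The first identity in~\eqref{eq:Ec}, Theorem~\ref{thm:energy}, and Lemma~\ref{lem:res} show $GE_q=\cO(\eps\sigma+\sigma^2)$ at~$t_*$. This bounds the normal component $(\id-\Theta)E_q$.

In case~(b) of Lemma~\ref{lem:adj}, we have $(\id-\Theta)\varphi=G^+C\mu=\cO(\eps^2)$ for all~$t$. The boundary term at $t=0$ in~\eqref{eq:repr} is therefore $\cO(\eta_0+\eps^2\sigma)$. At~$t_*$ we have
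\[
\varphi\cdot E_p=a_0\cdot E_p+\cO(\eps^2\sigma),\qquad \dot\varphi\cdot E_q=a_1\cdot E_q+\cO(|GE_q|).
\]
Hence $a_0\cdot E_p(t_*)-a_1\cdot E_q(t_*)=\cO(\nu)$. Since $a_0$ and~$a_1$ are arbitrary in the unit ball of $\ker G$, this bounds $\Theta E_p$ and~$\Theta E_q$.
\end{proof}

For rigid constraints, we obtain the following statement.

\begin{corollary}\label{cor:index3}
Let $C=0$ and $\eta=0$. For sufficiently small~$\Delta$, the cG scheme for the index-3 problem satisfies $\|Q-q\|\lesssim\Delta^{r+1}$, $\|\Lambda-\lambda\|_*\lesssim\Delta^{2r}$, and
\[
|Q(T_\ell)-q(T_\ell)|+|\Theta(Q(T_\ell))P(T_\ell)-p(T_\ell)|\lesssim\Delta^{2r}\qquad\text{for all }\ell .
\]
\end{corollary}

\begin{proof}
Use Theorems~\ref{thm:pos} and~\ref{thm:super}, together with $\Theta(q)p=p$ and $\Theta(Q)-\Theta(q)=\cO(|Q-q|)$.
\end{proof}

\begin{remark}
The order $r+1$ is the best possible for piecewise polynomials of degree~$r$. The nodal order~$2r$ cannot be improved either. For a linear force and linear rigid constraints, the tangential motion is computed by the Gauss method with $r$~stages.
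\end{remark}

%=====================================================================
\section{Oscillatory Solutions}\label{sec:osc}

Initial values on a smooth motion are rarely available in practice. We consider two kinds of data that excite fast oscillations. Throughout this section, $(q^0,\lambda^0)$ is a solution of~\eqref{eq:sys} with $C=0$ on $[0,T]$ such that the balls of radius~$\delta$ around~$q^0(t)$ lie in~$\Omega$. The constants may depend on this solution.

\subsection{Initial Values from the Rigid Problem}

The most common choice is to start the elastic system from consistent values of the rigid one. The resulting oscillations have an energy of size $\cO(\eps^2)$.

\begin{corollary}\label{cor:rigid}
Let $q_0=q^0(0)$, $p_0=\dot q^0(0)$, and $\lambda_0=0$. If $\eps$ and~$\Delta$ are sufficiently small, independently of each other, then
\[
\max_\ell|Q(T_\ell)-q^0(T_\ell)|\lesssim\Delta^{2r}+\eps^2 .
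\]
For definite~$C$, the same bound holds with $q^0$ replaced by the exact solution of~\eqref{eq:sys} for these initial values.
\end{corollary}

\begin{proof}
By the implicit function theorem, there is a smooth function~$y$ such that $q=q^0+G(q^0)^\top y$ satisfies $g(q)=C\lambda^0$, and $y$ and each of its derivatives are $\cO(\eps^2)$. The pair $(q,\lambda^0)$ fulfills Assumption~\ref{ass:smooth}, with radius~$\delta/2$ and $d=\cO(\eps^2)$. For this pair, $\eta\lesssim\eps$ and $\eta_0\lesssim\eps^2$. The right-hand side of~\eqref{eq:nodal} is thus $\cO(\eps^2+\Delta^{2r})$, which proves the first claim.

For fixed definite~$C$, scheme~\eqref{eq:cG} is a consistent one-step method for the ODE $\dot q=p$, $\dot p=f-G^\top\lambda$, $\dot\lambda=C^{-1}Gp$. It hence converges as $\Delta\to0$. In this limit, the first claim shows that the exact solution lies within $\cO(\eps^2)$ of~$q^0$. The triangle inequality gives the second claim.
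\end{proof}

\subsection{Oscillations of Finite Energy}

Finally, we allow the oscillations to carry an energy of size one. For $C=0$, this means that the initial velocity may violate the hidden constraint $G(q_0)p_0=0$ by an arbitrary amount.

\begin{theorem}\label{thm:rough}
Let $K\ge1$, $q_0\in\Omega$, and $|p_0|+|\Ch\lambda_0|\le K$. If
\[
\kappa:=|q_0-q^0(0)|+|\Theta(q_0)p_0-\dot q^0(0)|+\Delta+\frac{\eps}{\min_\ell\Delta_\ell}
\]
is sufficiently small, then the discrete solution exists on $[0,T]$ and
\[
\|Q-q^0\|+\|\Theta(Q)P-\dot q^0\|\lesssim\kappa .
\]
The smallness condition and the constant may depend on~$K$.
\end{theorem}

\begin{proof}
We argue by induction and suppose that $|Q-q^0|\le\delta/2$ at all mesh points before~$T_j$. Let $K_\ell^2$ be the value of $1+|P|^2+|\Ch N|^2$ at~$T_\ell$. By~\eqref{eq:power} and~\eqref{eq:apriori}, $K_\ell^2-K_{\ell-1}^2\lesssim\Delta_\ell K_{\ell-1}$. So $K_\ell$ stays bounded, and for small~$\Delta$ the solution exists on $[0,T_j]$. There it satisfies $|Q-q^0|<\delta$, and $P$, $\dot Q$, $\Ch N$, and $\Delta_\ell\Lambda$ are $\cO(1)$.

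For the residuals in~\eqref{eq:rho}, estimate~\eqref{eq:comm} now gives $\rho_1,\rho_2=\cO(1)$ and $\rho_3=\cO(\Delta_\ell)$. The mean of~$\rho_1$ over~$I_\ell$ is zero. Linearizing~$G$ at $Q(T_{\ell-1})$ shows that $f(Q)-\hG^\top\Lambda$ is a polynomial of degree at most $2r-1$ up to $\cO(\Delta_\ell)$. By~\eqref{eq:orth}, the mean of~$\rho_2$ is thus $\cO(\Delta_\ell)$.

Let $v=\Theta(Q)P$. Since $\Theta(Q)\hG^\top=0$,
\begin{equation}\label{eq:v}
\dot v=\Theta_q(Q)[\dot Q]\,P+\Theta(Q)\big(f(Q)-\rho_2\big)=\cO(1).
\end{equation}
The tangential part of~$\dot Q$ is $\Theta(Q)\Pi P=\Pi v+\cO(\Delta)=v+\cO(\Delta)$. Its normal part is controlled by $\hG\dot Q=C\dot N+\rho_3=\cO(\eps/\Delta_\ell+\Delta_\ell)$, where we used the inverse inequality. Hence
\[
\dot Q=v+\cO(\kappa),\qquad P=v+\rho_1+\cO(\kappa).
\]
We insert these relations into~\eqref{eq:v}. The coefficients $\Theta_q(Q)[v]$ and $\Theta(Q)$ of $\rho_1$ and~$\rho_2$ have bounded derivatives. By the estimates on the means, these two terms contribute $\cO(\Delta)$ to every integral over $[0,t]$. We obtain
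\[
Q(t)=q_0+\int_0^tv+\cO(\kappa),\qquad v(t)=v(0)+\int_0^t\big(\Theta_q(Q)[v]\,v+\Theta(Q)f(Q)\big)+\cO(\kappa).
\]
Differentiating $\dot q^0=\Theta(q^0)\dot q^0$ shows that $(q^0,\dot q^0)$ satisfies the same integral equations, with its own initial values and without the error terms. Gronwall's inequality yields the asserted bound on $[0,T_j]$. For small~$\kappa$, this completes the induction.
\end{proof}

\begin{remark}
For $\eps\ll\Delta$, the scheme thus follows the rigid motion, whatever the energy of the oscillations is. The exact solutions behave differently. If the fast frequencies depend on the position, then oscillations of finite energy in general exert an additional mean force in the limit $\eps\to0$, see~\cite{RU,Bornemann}. The schemes~\eqref{eq:cG} do not reproduce this force with large steps. The smallness of the oscillation energy in Section~\ref{sec:error} and Corollary~\ref{cor:rigid} is therefore a limitation of the method and not only of the proof. Integrators designed for this regime are studied in~\cite{LW}.
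\end{remark}

%=====================================================================
\section{Conclusion}

Numerical damping is not needed in order to integrate constrained and stiff mechanical systems with high order and large steps. Along smooth motions, the energy-conserving cG schemes of degree~$r$ converge with order~$r+1$ in the positions and with order~$2r$ in a dual norm. These bounds hold on arbitrary meshes and uniformly over rigid and elastic constraints. For the index-3 problem, the positions and projected velocities have order~$2r$ at the mesh points. Our estimates concern a fixed degree, a constant mass matrix, and a finite time interval. Bounds that are uniform in~$r$, in the spatial resolution of a discretized continuum, or over long times remain open.

\end{document}
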